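\documentclass[a4paper,10pt]{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\e}{{\rm e}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Kl}{Kl}
\numberwithin{equation}{section}

\title{Kloosterman sums and exceptional characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with absolute constants, of the bound of Drappeau and Maynard for $\sum_{p<x}\Kl(1,p)$ in terms of $L(1,\chi)$. It follows from Weil's bound and the recent inequality $L(1,\chi)\gg 1/\log D$, which we prove from scratch. The tools are the pigeonhole principle, interpolation in one variable, and a logarithmic ordering of monomials, which removes the zero estimate needed in earlier proofs of that inequality.
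\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Kloosterman sums}

The normalized Kloosterman sums considered here are
\[
\Kl(1,n)=\frac1{\sqrt n}\ssum{u,v \bmod n\\ uv\equiv 1 \bmod n}\e^{2\pi i(u+v)/n}\qquad(n\ge1).
\]
With $\tau$ the divisor function, Weil's bound (\cite{Weil}, \cite[Corollary 11.12]{IK}) reads
\begin{equation}\label{eq:weil}
|\Kl(1,n)|\le\tau(n),
\end{equation}
so that $|\sum_{p<x}\Kl(1,p)|\le2\pi(x)$. The horizontal Sato--Tate conjecture predicts that this sum is $o(\pi(x))$. Progress has come mostly for almost-prime moduli. Fouvry and Michel~\cite{FM} found infinitely many sign changes of $\Kl(1,n)$ among integers with at most $23$ prime factors, and a long series of improvements has led to four prime factors~\cite{XL} and very recently to three~\cite{Three}.

\subsubsection*{Landau--Siegel zeroes}

Let $\chi$ be a primitive real character modulo $D\ge3$. Drappeau and Maynard \cite[Theorem 1.1]{DM} related the sum over primes to the size of $L(1,\chi)$. They proved that for each $\epsilon>0$, with suitable $A=A(\epsilon)$ and $B=B(\epsilon)$,
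\begin{equation}\label{eq:DM}
\Big|\sum_{p<x}\Kl(1,p)\Big|\le\pi(x)\big(\epsilon+BL(1,\chi)\log x\big)\qquad(x\ge D^A).
\end{equation}
Their proof uses the Kuznetsov formula with nebentypus, bounds for exceptional eigenvalues, the $\beta$-sieve, and Katz's vertical Sato--Tate law. We prove \eqref{eq:DM} with $A=1$, with $B$ absolute, and without the term $\epsilon$.

\begin{theorem}\label{thm:main}
There is an absolute constant $B>0$ such that
\[
\Big|\sum_{p<x}\Kl(1,p)\Big|\le B\,\pi(x)L(1,\chi)\log x
\]
whenever $\chi$ is a primitive real character modulo $D\ge3$ and $x\ge D$.
\end{theorem}

The companion bound for products of two primes \cite[Theorem 1.2]{DM} is obtained in the same form.

\begin{theorem}\label{thm:two}
Let $\phi$ be smooth and compactly supported in $(0,\infty)$. For $\chi$ and $x$ as above,
\[
\sum_{p,q}\phi\Big(\frac{pq}x\Big)\log(pq)(\log p)(\log q)\Kl(1,pq)\ll_\phi x(\log x)^3L(1,\chi).
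\]
\end{theorem}

Both theorems follow at once from \eqref{eq:weil} and the next statement, whose proof occupies most of this note.

\begin{proposition}\label{prop:L}
There is an absolute constant $c>0$ such that $L(1,\chi)\log D\ge c$ for every primitive real character $\chi$ modulo $D\ge3$.
\end{proposition}

Thus \eqref{eq:DM} holds because, for large $B$, its right-hand side is never smaller than Weil's bound. No cancellation among Kloosterman sums is obtained. The exceptional characters from which \cite{DM} would derive cancellation do not exist.

Proposition~\ref{prop:L} was open when \cite{DM} was written, but it is now known. It is a consequence of OpenAI's exclusion of Landau--Siegel zeroes (\cite{OpenAI}; see also \cite{Banks}), which combines Frobenius congruences with an interpolation determinant in three variables. Kerr~\cite{Kerr} replaced the determinant by a pigeonhole argument and a zero estimate of Masser. Granville~\cite{Granville} and Guo~\cite{Guo} give proofs in two variables, building on work of Barreto, Green, van Dijk and Pollack, which we know only through their accounts. The simplest complete route to \eqref{eq:DM} that we are aware of is through \cite[Theorem 6 and Corollary 3]{Granville}.

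Each of these proofs needs a zero estimate or interpolation lemma in several variables. In \cite[Section 4]{Granville}, for example, one selects an auxiliary inert prime $q$, shows that a matrix of derivatives has full rank by an argument of Stepanov type over $\mathbb F_{q^2}$, and then estimates a maximal minor. The contribution of this note is Lemma~\ref{lem:extremal}, a short extremal argument which makes the zero estimate unnecessary. There is then no auxiliary prime and no determinant, and non-vanishing comes only from the fact that a non-zero polynomial in $\C[X]$ has no more roots than its degree. The price is numerical: for large $D$ we obtain $c=1/70$, whereas \cite{Granville} allows any $c<1/5$.

The other ingredients are borrowed. Playing Frobenius congruences at inert primes against the size of an algebraic integer is the idea of \cite{OpenAI}, and is reminiscent of Dobrowolski's method~\cite{Dob}. The version with derivatives, Lemma~\ref{lem:frob}, appears in the proof of \cite[Lemma 10]{Granville} and is credited to Green in \cite{Guo}. Lemma~\ref{lem:split} is classical, and \cite{Granville} concludes in a similar way. Lemma~\ref{lem:siegel} is a case of Siegel's lemma~\cite{Siegel}, and following it by the study of a first non-vanishing coefficient is the usual scheme of transcendence proofs.

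\subsection*{Notations}

The letters $p,q$ denote primes, and exponents of monomials are non-negative integers. Implied constants are absolute unless indicated. We use the estimates of Chebyshev and Mertens \cite[Chapter 7]{Dav},
\begin{equation}\label{eq:mertens}
\sum_{p\le t}\log p\ll t,\qquad\sum_{p\le t}\frac{\log p}p=\log t+O(1)\qquad(t\ge1).
\end{equation}
Put $d=\chi(-1)D$. Then $d$ is not a square, and $\chi(p)$ is the Legendre symbol $(\frac dp)$ for odd $p$ \cite[Chapter 5]{Dav}. We call $p$ \emph{split} if $\chi(p)=1$ and \emph{inert} if $\chi(p)=-1$.

Let $R=\Z[\sqrt d]\subset\C$. For $\alpha=u+v\sqrt d$ with $u,v\in\Z$, write
\[
\alpha'=u-v\sqrt d,\qquad\|\alpha\|=|u|+|v|\sqrt D.
\]
Then $\|\alpha+\beta\|\le\|\alpha\|+\|\beta\|$ and $\|\alpha\beta\|\le\|\alpha\|\,\|\beta\|$. Finally, $\partial$ is the operator $\partial/\partial X$ on $\C[X,Y]$.

\section{Outline}

This section is only a guide, and the proofs do not depend on it. If $L(1,\chi)\log D$ were small, nearly all primes between two large fixed powers of $D$ would be inert. It is therefore enough to find \emph{one} such range in which a positive proportion of the primes split.

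Let $N$ be a fixed power of $D$. We construct a linear form $\ell$ on $\C[X,Y]$, an integer combination of derivatives at points $(\alpha,\alpha')$. For $a$ large and $b$ much smaller, $\ell(X^aY^b)$ is an element of $R$ of size at most about $N^{6a}$. At an inert prime we have $\alpha^p\equiv\alpha'$ modulo $p$. This forces $p^{\lfloor a/p\rfloor}$ to divide $\ell(X^aY^b)$, provided that $\ell$ kills the monomials
\begin{equation}\label{eq:chain}
X^{a-p}Y^{b+1},\quad X^{a-2p}Y^{b+2},\quad\dots
\end{equation}
obtained by trading $X^p$ for $Y$. Suppose that it does so for all $p$ between $a/N^7$ and $a$. If nearly all of these primes were inert, we would get a divisor of size about $N^{7a}$, which is impossible unless $\ell(X^aY^b)=0$.

The natural choice for $X^aY^b$ is the lightest monomial not killed by $\ell$, for a weight that decreases along \eqref{eq:chain}. The difficulty is to ensure that $b$ is small and $a$ is large. The pigeonhole principle lets $\ell$ kill all $X^iY^j$ with $i<N^{10}$ and $j<N^8$, so it suffices to show that $b<N^8$. Interpolation in one variable provides a surviving monomial $X^i$, but only with $i<N^{19}$. For a linear weight $j+i/H$, which decreases along \eqref{eq:chain} when $p>H$, this is too weak: we would need $H\ge N^{11}$, and there might be no primes left. We use instead the weight
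\[
j+N^7\log(i+1).
\]
It decreases along \eqref{eq:chain} as soon as $p>(a+1)/N^7$. It also grows so slowly in $i$ that the distant survivor gives $b\le19N^7\log N<N^8$.

\section{Preparatory lemmas}

\subsection{Split primes and the value $L(1,\chi)$}

\begin{lemma}\label{lem:split}
For $1\le y\le z$ we have
\[
\ssum{y<p\le z\\ \chi(p)=1}\frac2p\le L(1,\chi)\log\frac zy+O\Big(\frac D{\sqrt y}\Big).
\]
\end{lemma}

\begin{proof}
The multiplicative function $\lambda=1*\chi$ is non-negative, and $\lambda(p)=2$ at split primes. So the left-hand side is at most $\sum_{y<n\le z}\lambda(n)/n$. The sum of $\chi$ over any interval is $O(D)$, whence for $t\ge1$
\[
\sum_{n\le t}\lambda(n)=\sum_{u\le\sqrt t}\chi(u)\Big\lfloor\frac tu\Big\rfloor+\sum_{v\le\sqrt t}\ \sum_{\sqrt t<u\le t/v}\chi(u)=tL(1,\chi)+O(D\sqrt t).
\]
Partial summation completes the proof.
\end{proof}

\subsection{A congruence at inert primes}

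\begin{lemma}\label{lem:frob}
Let $p$ be an odd inert prime, let $h\ge0$, and let $F\in(X^p-Y)^h\,\Z[X,Y]$. Then $(\partial^kF)(\alpha,\alpha')\in p^hR$ for all $\alpha\in R$ and $k\ge0$.
\end{lemma}

\begin{proof}
For $\alpha=u+v\sqrt d$, Fermat's little theorem and Euler's criterion give
\[
\alpha^p\equiv u^p+v^pd^{(p-1)/2}\sqrt d\equiv\alpha'\pmod{pR}.
\]
Hence, with $G=(X^p-Y)/p$, every element of the ring $\Z[X,Y,G]$ takes a value in $R$ at $(\alpha,\alpha')$. This ring contains $F/p^h$, and it is stable under $\partial$ because $\partial G=X^{p-1}$.
\end{proof}

\section{Argument for the lower bound}

Throughout this section, $N\ge D$ is an integer exceeding a sufficiently large absolute constant.

\subsection{Initial setup}

Let
\[
\cA=\{u+v\sqrt d:\ u,v\in\Z,\ 1\le u,v\le N^5\}.
\]
As $d$ is not a square, $\cA$ consists of $N^{10}$ distinct complex numbers. Each satisfies $\|\alpha\|=\|\alpha'\|\le N^6$. To a family of $N^{19}$ integers $c_{\alpha,k}$ with $|c_{\alpha,k}|\le2^{N^{10}}$ we attach the linear form
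\[
\ell(F)=\sum_{\alpha\in\cA}\ \sum_{0\le k<N^9}c_{\alpha,k}\,(\partial^kF)(\alpha,\alpha')\qquad(F\in\C[X,Y]).
\]
It maps $\Z[X,Y]$ into $R$. If $i<N^{19}$, the coefficient of $\partial^kX^i$ is at most $N^{19k}$. Since $N$ is large, it follows that
\begin{equation}\label{eq:size}
\|\ell(X^iY^j)\|\le N^{19}\cdot2^{N^{10}}\cdot N^{19N^9}\cdot N^{6(i+j)}\le\e^{N^{10}}N^{6i}\qquad(i<N^{19},\ j<N^8).
\end{equation}

\begin{lemma}\label{lem:siegel}
The $c_{\alpha,k}$ can be chosen, not all zero, so that $\ell(X^iY^j)=0$ whenever $i<N^{10}$ and $j<N^8$.
\end{lemma}

\begin{proof}
There are $2^{N^{29}}$ families with $1\le c_{\alpha,k}\le2^{N^{10}}$. By \eqref{eq:size}, each of the $N^{18}$ values $\ell(X^iY^j)\in R$ in question has $\exp(O(N^{10}\log N))$ possibilities, so the list of these values has $\exp(O(N^{28}\log N))$ possibilities. Two distinct families therefore give the same list, and we take their difference.
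\end{proof}

We fix such a form $\ell$ from now on.

\subsection{Choosing the monomial}

\begin{lemma}\label{lem:extremal}
There are integers $N^{10}\le a<N^{19}$ and $0\le b<N^8$ such that $\ell(X^aY^b)\ne0$, while
\begin{equation}\label{eq:vanish}
\ell(X^{a-ps}Y^{b+s})=0\qquad\text{for all }p>\frac{a+1}{N^7}\text{ and }1\le s\le\frac ap.
\end{equation}
\end{lemma}

\begin{proof}
A non-zero $f\in\C[X]$ of degree less than $N^{19}$ cannot vanish to order $N^9$ at all $N^{10}$ points of $\cA$. On polynomials of degree less than $N^{19}$, the linear map $f\mapsto(f^{(k)}(\alpha))_{\alpha\in\cA,\,k<N^9}$ is therefore injective, and so bijective by dimension. The preimage $f$ of $(c_{\alpha,k})$ has $\ell(f)=\sum c_{\alpha,k}^2\ne0$. Hence $\ell(X^{i_0})\ne0$ for some $i_0<N^{19}$.

Define
\[
w(i,j)=j+N^7\log(i+1).
\]
Only finitely many pairs have weight below a given bound, so we may choose $(a,b)$ of least weight subject to $\ell(X^aY^b)\ne0$. Then
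\[
b+N^7\log(a+1)\le w(i_0,0)\le19N^7\log N,
\]
which gives $a<N^{19}$ and $b<N^8$. Lemma~\ref{lem:siegel} now forces $a\ge N^{10}$. For $p$ and $s$ as in \eqref{eq:vanish},
\[
w(a-ps,b+s)-w(a,b)=s+N^7\log\Big(1-\frac{ps}{a+1}\Big)\le s\Big(1-\frac{pN^7}{a+1}\Big)<0,
\]
so \eqref{eq:vanish} holds by minimality.
\end{proof}

\subsection{Bounding the sum over inert primes}

\begin{lemma}\label{lem:inert}
For some $y\in[N^3,N^{12}]$ we have
\[
\ssum{y<p\le N^7y\\ \chi(p)=-1}\frac{\log p}p\le6\log N+O(1).
\]
\end{lemma}

\begin{proof}
Take $a,b$ from Lemma~\ref{lem:extremal}, put $y=(a+1)/N^7$, and let $\cP$ be the set of inert primes in $(y,a+1]$. These primes are odd. For $p\in\cP$ and $h=\lfloor a/p\rfloor$, consider
\[
F=X^{a-ph}Y^b(X^p-Y)^h=\sum_{s=0}^h(-1)^s\binom hsX^{a-ps}Y^{b+s}.
\]
We have $\ell(F)=\ell(X^aY^b)$ by \eqref{eq:vanish}, and $\ell(F)\in p^hR$ by Lemma~\ref{lem:frob}. Thus, writing $\ell(X^aY^b)=u+v\sqrt d$, both integers $u$ and $v$ are divisible by $\prod_{p\in\cP}p^{\lfloor a/p\rfloor}$. They are not both zero, so \eqref{eq:size} yields
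\[
\sum_{p\in\cP}\Big\lfloor\frac ap\Big\rfloor\log p\le\log\|\ell(X^aY^b)\|\le6a\log N+N^{10}.
\]
Since $\lfloor a/p\rfloor\ge(a+1)/p-1$ and $N^{10}\le a$, Chebyshev's estimate gives
\[
(a+1)\sum_{p\in\cP}\frac{\log p}p\le6a\log N+a+\sum_{p\le a+1}\log p\le6a\log N+O(a).
\]
It remains to divide by $a+1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $y$ be given by Lemma~\ref{lem:inert}. By Mertens' estimate, the sum of $(\log p)/p$ over all primes in $(y,N^7y]$ is $7\log N+O(1)$. None of these primes divides $D$, so
\begin{equation}\label{eq:many-split}
\ssum{y<p\le N^7y\\ \chi(p)=1}\frac{\log p}p\ge\log N-O(1).
\end{equation}
Here $\log p\le19\log N$, and $D/\sqrt y\le N^{-1/2}$. Lemma~\ref{lem:split} therefore gives
\[
7L(1,\chi)\log N\ge\frac2{19}-O\Big(\frac1{\log N}\Big).
\]
Hence there is an absolute $N_0$ such that $L(1,\chi)\log N\ge1/70$ for all integers $N\ge\max(D,N_0)$. Fix an integer $m\ge1$ with $3^m\ge N_0$. Taking $N=D^m$ proves the proposition with $c=1/(70m)$.
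\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
For $x\ge D$, Proposition~\ref{prop:L} gives $1\le c^{-1}L(1,\chi)\log x$. By \eqref{eq:weil},
\[
\Big|\sum_{p<x}\Kl(1,p)\Big|\le2\pi(x)\le\frac2c\,\pi(x)L(1,\chi)\log x.
\]
This is Theorem~\ref{thm:main}, and it implies \eqref{eq:DM} for every $\epsilon>0$, with $A=1$ and $B=2/c$.

Next, let $\phi$ be supported in $(0,C]$ with $C\ge1$. By \eqref{eq:weil} and \eqref{eq:mertens}, the sum in Theorem~\ref{thm:two} is
\[
\ll_\phi\log x\sum_{p\le Cx}\log p\sum_{q\le Cx/p}\log q\ll_\phi x(\log x)^2\ll x(\log x)^3L(1,\chi).\qedhere
\]
\end{proof}

\begin{remark}
The argument also recovers the theorem of \cite{OpenAI}. If $L(\beta,\chi)=0$ with $0<\beta<1$, a standard estimate \cite[Lemma 1]{Kerr} bounds the sum of $(\log p)/p$ over split primes $p\le t$ by $O(\log D+(1-\beta)(\log t)^2)$ for $t\ge3$. Take $t=N^{19}$ and $N=D^m$ with $m$ a large constant. Comparison with \eqref{eq:many-split} gives $(1-\beta)\log D\gg1$.
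\end{remark}

\end{document}
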